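\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[unicode]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{duality}{Poincar\'e Duality}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}

\title{Cheap Independence of Complex Limit Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a separatrix of a complex hyperbolic singular point of a holomorphic foliation comes back near this point, off the local separatrices.
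Goncharuk and Kudryashov proved that the foliation then has infinitely many homologically independent complex limit cycles.
We give a simpler proof, in which the cycles may cross themselves and one another.
Their independence follows from a count of intersections with curves that escape into the singular point.
\end{abstract}

\section{Introduction}\label{sec:intro}

Complex limit cycles go back to the attempt of I.~Petrovski and E.~Landis \cite{PL55} to settle the second part of Hilbert's 16th problem.
Yu.~Ilyashenko showed that a polynomial vector field in $\bbC^2$ may have infinitely many of them \cite{Il69}, and later that this is typical \cite{Il78}.
In 2017, N.~Goncharuk and Yu.~Kudryashov \cite{GK-CLC} found that a single returning separatrix is enough to produce infinitely many independent limit cycles.
The purpose of this article is to simplify the proof of their theorem.

Throughout, $\F$ is a singular holomorphic foliation on a complex surface $\M$, not necessarily compact.
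Leaves contain no singular points, and each leaf carries its own topology of a Riemann surface.
The words ``compact subset of a leaf'' always refer to this topology.

\begin{definition}
A \emph{complex limit cycle} is the free homotopy class, in a leaf, of a loop whose holonomy germ differs from the identity.
The derivative of this germ is the \emph{multiplier} of the cycle.
\end{definition}

\begin{definition}
A family of leafwise cycles is \emph{homologically independent} if, on every leaf $S$, the members of the family that lie on $S$ satisfy no non-trivial linear relation in $H_1(S)$.
\end{definition}

\begin{definition}
A singular point $P$ is \emph{complex hyperbolic} if $\F$ is generated near $P$ by a vector field whose eigenvalues at $P$ are non-zero and have non-real ratio $\lambda$.
\end{definition}

By Poincar\'e's theorem \cite[Theorem 5.5]{IY}, such a point is the origin of a \emph{linearizing chart} $(z,w)$, in which $\F$ is generated by $z\,\partial_z+\lambda w\,\partial_w$.
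The punctured coordinate axes are the \emph{local separatrices} of $P$.

\begin{maintheorem}[\cite{GK-CLC}]
Let $P$ be a complex hyperbolic singular point of $\F$, let $U$ be an open bidisc about $P$ in a linearizing chart, and let $L,L'\subset U$ be the local separatrices.
If the leaf $\hat L\supset L$ contains a point of $U\setminus(L\cup L')$, then $\F$ has an infinite sequence of homologically independent complex limit cycles.
\end{maintheorem}

\begin{corollary}[\cite{GK-CLC}]
The same conclusion holds for every foliation that has a complex hyperbolic singular point and whose leaves are all dense.
\end{corollary}
\begin{proof}
A dense leaf $\hat L$ cannot avoid the non-empty open set $U\cap\{zw\ne0\}$.
\end{proof}

We use the same cycles as \cite{GK-CLC}.
What is new is the proof of their independence, which takes up most of the original argument.
Section~\ref{sec:history} recalls the background.
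The proof occupies Sections \ref{sec:indep} and \ref{sec:proof}, and does not depend on Section~\ref{sec:history}.

\section{The Main Theorem and foliations of \texorpdfstring{$\bbC^2$ and $\bbC P^2$}{C2 and CP2}}\label{sec:history}

Write $\mathcal A_n$ for the space of foliations of $\bbC^2$ defined by polynomial vector fields of degree at most $n$.
In 1978, Ilyashenko \cite{Il78} obtained infinitely many homologically independent limit cycles for a subset of full measure in $\mathcal A_n$.
In 1998, A.~Shcherbakov, E.~Rosales-Gonz\'alez and L.~Ortiz-Bobadilla \cite{SRO98} did so for an open dense subset, provided that $n\ge3$.
Later Goncharuk and Kudryashov \cite{GK-BLC} gave a less technical proof that also covers $n=2$.

\begin{theorem}[\cite{Il78,SRO98,GK-BLC}]\label{thm:generic}
For every $n\ge2$, the foliations with infinitely many homologically independent complex limit cycles contain an open dense subset of $\mathcal A_n$.
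\end{theorem}

These three papers work with the monodromy of the invariant line at infinity.
The Main Theorem needs no such line.
It is applied in \cite[Section 2]{GK-CLC} to recover Theorem~\ref{thm:generic}, and to reach the same conclusion for several open sets of foliations of $\bbC P^2$ and for an open dense set of entire vector fields in $\bbC^2$.

\section{A test for the homological independence of complex limit cycles}\label{sec:indep}

The proofs of independence in \cite{Il78,SRO98,GK-BLC,GK-CLC} follow a common plan.
First, the cycles are shown to be simple and pairwise disjoint.
If such cycles are dependent, then they satisfy a relation with coefficients $0,\pm1$.
This relation is then excluded by estimating integrals along the cycles \cite{Il78,SRO98}, or by making their multipliers decrease fast enough \cite{GK-BLC,GK-CLC}.
Both technical lemmas of \cite{GK-CLC} serve the first step.

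Our test needs neither simplicity, nor disjointness, nor any comparison of the sizes of different cycles.
It uses intersection numbers instead.
A \emph{proper curve} on a surface $S$ is either a loop, or a path $\bbR\to S$ that eventually leaves every compact set in both directions.
If $S$ is oriented, then a proper curve $\ell$ and a loop $c$ have an algebraic intersection number $\ell\cdot c$, which is a linear function of $[c]\in H_1(S)$.
We need one classical fact.

\begin{duality}
If a loop $c$ on a Riemann surface $S$ is non-zero in $H_1(S;\bbZ)$, then $\ell\cdot c\ne0$ for some proper curve $\ell$ on $S$.
\end{duality}

Indeed, $H_1(S;\bbZ)$ is free abelian \cite[Chapter I]{AS}, so some smooth map $S\to S^1$ has non-zero degree on $c$.
One of the components of a regular level set of this map can be taken as $\ell$.

\begin{proposition}\label{prop:test}
Let $P$ be a singular point of $\F$.
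Let $(c_n)$ be a sequence of leafwise loops, and let $r_n\colon[0,\infty)\to\M$ be a leafwise ray that starts on $c_n$ and tends to $P$.
Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:nonzero} each $c_n$ is non-zero in the homology of its leaf;
\item\label{it:away} some neighborhood of $P$ is disjoint from all the loops $c_n$;
\item\label{it:finite} each compact subset of a leaf meets only finitely many of the sets $c_n\cup r_n$.
\end{enumerate}
Then $(c_n)$ has a homologically independent infinite subsequence.
\end{proposition}

\begin{proof}
Call a subset of a leaf \emph{sparse} if it meets $c_m$ for only finitely many $m$.
Compact subsets are sparse by \ref{it:finite}.
Each ray $r_m$ is sparse too: by \ref{it:away}, it can meet the loops only along a compact initial arc.

Fix $n$.
By \ref{it:nonzero} and duality, the leaf of $c_n$ carries a proper curve $\ell_n$ with $\ell_n\cdot c_n\ne0$.
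We claim that $\ell_n$ can be chosen sparse.
If it is a loop, there is nothing to prove.
Otherwise, cut it into a compact arc and two tails disjoint from $c_n$.

Suppose that a tail is not sparse.
By \ref{it:finite}, only finitely many of the sets $c_m\cup r_m$ meet $c_n$.
Hence the tail meets a loop $c_m$ for which $c_m\cup r_m$ is disjoint from $c_n$.
Stop the tail at a point of $c_m$, continue along $c_m$ to the origin of $r_m$, and then follow $r_m$, see Figure~\ref{fig:tail}.
The new tail consists of a compact arc and $r_m$, so it is sparse.
It leaves every compact subset of the leaf, because it tends to $P$.
Neither the old tail nor the new one meets $c_n$, so $\ell_n\cdot c_n$ is unchanged.
Treating both tails in this way proves the claim.

Since the curves $\ell_n$ are sparse, we can choose $n_1<n_2<\cdots$ so that $c_{n_k}$ is disjoint from $\ell_{n_j}$ whenever $k>j$.
Consider a non-trivial finite combination $\sum a_k[c_{n_k}]$ of cycles on one leaf, and let $a_j$ be its first non-zero coefficient.
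The intersection number of $\ell_{n_j}$ with this combination is $a_j\,(\ell_{n_j}\cdot c_{n_j})\ne0$.
Thus the combination is non-zero in homology.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \foreach \x in {0,3,5,7} {\draw (\x,0) circle (0.6);}
  \foreach \x in {3,5,7} {\draw (\x,-0.28) circle (0.07);}
  \draw (0,0) circle (0.07);
  \draw[very thick,->] (0.07,0) -- (2.4,0) arc (180:90:0.6) -- (3,1.7) node[right] {to $P$};
  \draw[dashed,->] (2.4,0) -- (8.4,0);
  \node[below] at (0,-0.6) {$c_n$};
  \node[below] at (3,-0.6) {$c_m$};
  \node[above] at (1.5,0) {$\ell_n$};
  \node[left] at (3,1.15) {$r_m$};
\end{tikzpicture}
\caption{A tail that meets infinitely many loops (dashed) is diverted to $P$. Small circles stand for holes in the leaf.}
\label{fig:tail}
\end{figure}

\section{Proof of the Main Theorem}\label{sec:proof}

In Section~\ref{sub:proof} we construct the cycles as in \cite[Section 4.1]{GK-CLC}, but starting from an arbitrary returning path, and attach rays to them.
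Condition \ref{it:finite} is checked in Section~\ref{sub:lemma}.

\subsection{Proof modulo one lemma}\label{sub:proof}

Name the coordinates so that $L\subset\{w=0\}$.
By assumption, $\hat L$ contains a point of $U$ with both coordinates non-zero.
Rescale the coordinates so that this point is $(1,1)$.
Then $(1,0)\in L$, and both points lie on the cross-section $T=U\cap\{z=1\}$, which we parametrize by $w$.

In $U$, the leaves follow the linear flow
\[
  \varphi^t(z,w)=(e^tz,\,e^{\lambda t}w),\qquad t\in\bbC .
\]
As $\lambda\notin\bbR$, there are $\tau\in\{2\pi i,-2\pi i\}$ and $\kappa\in\bbC$ such that
\begin{equation}\label{eq:directions}
  \Re(\lambda\tau)<0,\qquad \Re\kappa<0,\qquad \Re(\lambda\kappa)<0 .
\end{equation}
Put $\nu=e^{\lambda\tau}$, so that $0<|\nu|<1$ and $\varphi^{\tau}(1,w)=(1,\nu w)$.

Let $\beta\colon[0,1]\to\hat L$ be any path from $(1,0)$ to $(1,1)$.
Its holonomy $h\colon(T,0)\to(T,1)$ is holomorphic and injective near a small closed disc $D\subset T$ centered at $0$.
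It comes with a continuous family of leafwise lifts $\beta_w$, $w\in D$, where $\beta_0=\beta$ and $\beta_w$ runs from $(1,w)$ to $(1,h(w))$.

From now on, $n$ is so large that $\nu^nh$ maps $D$ into itself and $|\nu^nh'|<1$ on $D$.
By the contraction principle, $\nu^nh$ has a fixed point $p_n\in D$.
Since $h$ is bounded on $D$ and $h(0)=1$, the equality $p_n=\nu^nh(p_n)$ gives
\begin{equation}\label{eq:pn}
  p_n\to0,\qquad p_n\ne0 .
\end{equation}
From the endpoint $q_n=(1,h(p_n))$ of $\beta_{p_n}$, draw a spiral and a ray,
\[
  s_n(t)=\varphi^{\tau t}(q_n),\quad 0\le t\le n,
  \qquad\qquad
  r_n(t)=\varphi^{\kappa t}(q_n),\quad t\ge0 .
\]
By \eqref{eq:directions}, both stay in the compact set $B=\{|z|\le1,\ |w|\le\max_D|h|\}\subset U$, and the ray tends to $P$.
The spiral ends at $(1,p_n)$, so $\beta_{p_n}$ followed by $s_n$ is a leafwise loop.
Denote it by $c_n$.

The holonomy of $c_n$ is the germ of $\nu^nh$ at $p_n$.
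Hence $c_n$ is a complex limit cycle whose multiplier has modulus less than one.
The multiplier is a homomorphism from the fundamental group of the leaf to the abelian group $\bbC^*$, so it equals one on null-homologous loops.
This gives condition \ref{it:nonzero} of Proposition~\ref{prop:test}.

All the loops $c_n$ lie in the union of $B\cap\{|z|=1\}$ and the paths $\beta_w$, $w\in D$.
This union is compact in $\M$ and does not contain $P$, which gives \ref{it:away}.
The remaining condition \ref{it:finite} is the following lemma.

\begin{lemma}\label{lem:finite}
A compact subset of a leaf meets only finitely many of the sets $c_n\cup r_n$.
\end{lemma}

By Proposition~\ref{prop:test}, infinitely many of the limit cycles $c_n$ are homologically independent, and the Main Theorem follows.
\qed

\subsection{Proof of the lemma}\label{sub:lemma}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
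Suppose the contrary.
Then, along a subsequence, there are points $x_n\in c_n\cup r_n$ that lie on one leaf and converge to a point $x$ in the topology of that leaf.
This means that \emph{every plaque through $x$ contains $x_n$ for all large $n$}.
After passing to a further subsequence, we are in one of two cases.

\begin{description}
\item[Case I: $x_n=\beta_{p_n}(t_n)$, and $t_n\to t$.]
Then $x=\beta(t)$.
Take a flow box about $x$, and let $g$ be the holonomy along $\beta|_{[0,t]}$, with values in the transverse coordinate of this box.
For large $n$, the transverse coordinate of $x_n$ is $g(p_n)$, while that of $x$ is $g(0)$.
The two points lie in one plaque, and $g$ is injective near $0$.
Hence $p_n=0$, contrary to \eqref{eq:pn}.

\item[Case II: $x_n\in s_n\cup r_n$.]
Then $x\in B\subset U$, and a small plaque through $x$ is a piece of the orbit of $x$ under the flow $\varphi$ on $\bbC^2$.
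For large $n$ this orbit contains $x_n$, hence also $q_n=(1,h(p_n))$.
An orbit returns to the line $\{z=1\}$ only after times $t\in\tau\bbZ$, so these numbers $h(p_n)$ belong to a single geometric progression $\{a\nu^k: k\in\bbZ\}$.
They tend to $h(0)=1$, and the progression has no accumulation points in $\bbC^*$.
Therefore $h(p_n)=h(0)$ for large $n$.
Again $p_n=0$, contrary to \eqref{eq:pn}.\qedhere
\end{description}
\end{proof}

\end{document}
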